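\documentclass[reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\bfZ{\mathbf{Z}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\GammaL{\Gamma\mathrm{L}}
\def\A{\mathrm{A}}
\def\K{\mathsf{K}}
\def\TS{\mathrm{TS}}
\def\Tr{\mathrm{Tr}}
\def\wt{\mathrm{wt}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\leqs{\leqslant}
\def\geqs{\geqslant}

\begin{document}

\title[Edge-transitive covers of affine type]{The edge-transitive distance-regular covers of complete graphs of affine type}
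\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, with finitely many exceptions, the antipodal distance-regular graphs of diameter three that admit an edge-transitive group inducing an affine group on the antipodal classes. There are no exceptions when the number of classes is odd. The main step determines the vectorial bent functions that admit a transitive one-dimensional semilinear group.
\end{abstract}

\maketitle

\section{Introduction}

A graph $\Gamma$ is an \textit{$(n,r,\mu)$-cover} if its vertices are partitioned into $n$ independent sets of size $r\geqs 2$, called \textit{fibres}, such that any two fibres are joined by a perfect matching, and any two non-adjacent vertices in different fibres have exactly $\mu\geqs1$ common neighbours.
These are precisely the antipodal distance-regular graphs of diameter three, and their general theory is due to Godsil and Hensel~\cite{GH}.

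The distance-transitive covers were determined by Taylor~\cite{Ta} for $r=2$, and by Godsil, Liebler and Praeger~\cite{GLP} in general.
The corresponding problem for edge-transitive covers has been studied in a series of papers by Makhnev, Paduchikh and Tsiovkina.
An edge-transitive group is $2$-homogeneous on the fibres, so the group it induces on them is almost simple or affine.
In the second case we say that the cover is of \textit{affine type}.
The almost simple case has been settled, see~\cite{Ts22} and the recent account in~\cite{Ts26}.
This paper deals with the affine case.

The closest earlier work is that of Makhnev, Paduchikh and Tsiovkina~\cite{MPT} and of Tsiovkina~\cite{Ts20}.
They obtained strong necessary conditions on the parameters and groups of arc-transitive covers of affine type.
These conditions do not determine the graphs when the vertex stabilizer lies in $\GammaL(1,n)$.
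Our Sections~\ref{sec:regular}, \ref{sec:odd} and~\ref{sec:nonsolv} overlap with those papers, but do not depend on them.
A related result is the classification of $2$-transitive sets of equiangular lines of affine type by Dempwolff and Kantor~\cite{DK}.
A character of an abelian covering group yields equiangular lines, but its stabilizer need not be $2$-transitive on them.

Our starting point is the method by which Li and Zhu~\cite{LZ} classified the finite groups with three automorphism orbits.
They regard the centre of a special $p$-group as a quotient of the exterior square of a module for a transitive linear group, and identify this quotient by splitting the exterior square into twisted tensor products.
We show that a cover of affine type is, apart from some explicit cases, a Cayley graph of a $p$-group to which this method applies.
For odd $p$ the group is one of their quotients $q^{1+2}_+/U$, and the group determines the graph.

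For $p=2$ the group does not determine the graph, and the connection set must first be shown to be quadratic.
Recall that a map $f\colon V\to K$ between finite $\F_2$-spaces is \textit{bent} if
\[\widehat f(\chi,b):=\sum_{v\in V}(-1)^{\chi(f(v))+b(v)}=\pm\sqrt{|V|}\]
for all linear functionals $\chi\ne0$ on $K$ and $b$ on $V$.
Equivalently, for each $w\neq0$ the map $v\mapsto f(v+w)+f(v)$ takes all values equally often~\cite{Ca}.

\begin{thm}\label{thm:bent}
There is an absolute constant $k_0\geqs3$ with the following property.
Let $q=2^k$, where $\gcd(k,q+1)=1$ or $k>k_0$.
Let $V=\F_{q^2}$, let $K$ be an $\F_2$-space of order $q$, and let $f\colon V\to K$ be bent with $f^{-1}(0)=\{0\}$.
Suppose that $H\leqs\GammaL(1,q^2)$ is transitive on $V\setminus\{0\}$ and acts linearly on $K$, with $f(hv)=hf(v)$ for all $h\in H$ and $v\in V$.
Then $f(v)=\pi(v^{q+1})$ for an additive bijection $\pi\colon\F_q\to K$.
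\end{thm}

From this we deduce the classification.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an edge-transitive $(n,r,\mu)$-cover of affine type.
Then either $\Gamma$ appears in Table~$\ref{tab}$, or $n=4^k$ with $k\leqs k_0$ and $\gcd(k,2^k+1)>1$.
Conversely, each graph in Table~$\ref{tab}$ has an arc-transitive group that is affine on the fibres.
\end{thm}

\begin{table}[ht]
\centering
\caption{Edge-transitive covers of affine type}\label{tab}
\begin{tabular}{lllll}
\hline
&$\Gamma$&$(n,r,\mu)$&Conditions&Ref\\
\hline
1&$\K_{n,n}-n\K_2$&$(n,2,n-2)$&$n\geqs3$ a prime power&\S\ref{sec:exam}\\
2&$\TS(q,U)$&$(q^2,\,q/|U|,\,q|U|)$&$U<\F_q^+$&Example \ref{ex:TS}\\
3&$\TS(q,U)_2$&$(q^2,\,2,\,q^2/2-2)$&$q=2|U|\geqs4$&Example \ref{ex:TS}\\
4&$\Delta(\A_5)$, $\Delta(\A_6)$&$(16,6,2)$&&Example \ref{ex:16}\\
\hline
\end{tabular}
\end{table}

The graphs $\TS(q,U)$ are the Thas--Somma graphs and their quotients, and the subscript in row~3 denotes the distance-two graph.
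Since $r<n$ in every cover, we have the following consequence.

\begin{corollary}
Table~$\ref{tab}$ contains all but finitely many edge-transitive covers of affine type, and contains all of them for which $n$ is not a power of $4$.
\end{corollary}

We do not determine the finitely many remaining graphs.
The constant $k_0$ is effective but very large, and the first values left open are $k=3,9,10,15$.
Some exception is necessary: Dornhoff's group $P(\epsilon)$ of order $2^9$, the isolated example in the list of~\cite{LZ}, gives an arc-transitive $(64,8,8)$-cover outside the table (Example~\ref{ex:64}).

Section~\ref{sec:prelim} gives the examples and reduces the problem to Cayley graphs.
Theorem~\ref{thm:bent} is proved in Section~\ref{sec:bent}.
Odd $n$ is treated in Section~\ref{sec:odd}, and even $n$ in Section~\ref{sec:even}, where the proof of Theorem~\ref{thm:main} is completed.

\section{Covers and transitive linear groups}\label{sec:prelim}

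We use the following facts from~\cite{GH} about an $(n,r,\mu)$-cover $\Gamma$.
Adjacent vertices have $n-2-(r-1)\mu$ common neighbours, so $r<n$.
Put
\[\delta=n-2-r\mu.\]
Let $\mathcal E$ be the space of complex functions on the vertices that sum to zero on each fibre.
The adjacency operator has two eigenvalues $\theta>0>\tau$ on $\mathcal E$, where
\[\theta+\tau=\delta,\qquad \theta\tau=1-n,\]
and they are integers if $\delta\ne0$.
A group $M$ of automorphisms fixing every fibre is semiregular.
If $|M|<r$, then the quotient graph $\Gamma/M$ is an $(n,r/|M|,\mu|M|)$-cover, with the same $\delta$.

\subsection{Some known edge-transitive covers}\label{sec:exam}\

A cover is bipartite exactly when $\tau=1-n$, and then it is $\K_{n,n}-n\K_2$.
In particular, quotients of non-bipartite covers are non-bipartite.
If $n$ is a prime power, then $\mathrm{AGL}(1,n)\times\Z_2$ is arc-transitive on $\K_{n,n}-n\K_2$.

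\begin{example}[see~\cite{GH}]\label{ex:TS}
Let $\beta\colon V\times V\to W$ be an alternating bilinear map of non-zero finite $\F_p$-spaces, such that $\chi\circ\beta$ is non-degenerate for each functional $\chi\neq0$.
Define $\Gamma(\beta)$ on $V\times W$ by
\[(u,a)\sim(v,b)\iff u\ne v\ \text{ and }\ b-a=\beta(u,v).\]
This is a $(|V|,|W|,|V|/|W|)$-cover, with $\delta=-2$.
The maps $(u,a)\mapsto(u+w,a+\beta(w,u)+c)$ form a regular group of automorphisms.

For a proper additive subgroup $U$ of $\F_q$, write $\TS(q,U)$ for the graph given by $V=\F_q^2$, $W=\F_q/U$ and $\beta(u,v)=\det(u,v)+U$.
The extension of the regular group by $\SL(2,q)$ is arc-transitive on it.
If $|W|=2$ and $q\geqs4$, the same group is arc-transitive on the distance-two graph $\TS(q,U)_2$.
This graph is defined by $u\neq v$ and $b-a=\beta(u,v)+1$, and is a cover with $\delta=2$.
\end{example}

Covers with parameters $(16,6,2)$ are also known to exist. We need them in the following form.

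\begin{example}\label{ex:16}
Let $V=\F_2^4$ and $|\Omega|=6$.
Let $L$ be either $\SL(2,4)\cong\A_5$, acting $2$-transitively on $\Omega$, or $\Sp(4,2)'\cong\A_6$, acting on $\Omega$ with point stabilizer $\SL(2,4)$.
For $v\ne0$, the stabilizer $L_v$ is respectively a four-group with three orbits of length two, or a transitive $\mathrm S_4$.
It centralizes a unique fixed-point-free involution $\pi_v$ of $\Omega$.
Define $\Delta(L)$ on $V\times\Omega$ by joining $(u,\omega)$ to $(u+v,\pi_v\omega)$ for each $v\neq0$.

This graph is a $(16,6,2)$-cover because, for $w\ne0$, the sum of the permutation matrices $\pi_u\pi_v$ over the $14$ ordered pairs of non-zero vectors with $u+v=w$ is $2J+2\pi_w$, where $J$ is the all-one matrix.
For $\A_5$, the involution $\pi_v$ depends only on $\F_4v$ and the five involutions add up to $J-I$, so the sum is $2I+(J-I-\pi_w)^2-4I$.
For $\A_6$, six commuting pairs contribute $2I+4\pi_w$, and the other eight contribute $2(J-I-\pi_w)$.
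The groups $V{:}\GL(2,4)$ and $V{:}\A_6$, respectively, are arc-transitive.
\end{example}

\subsection{Transitive linear groups and exterior squares}\

We need the following consequences of Hering's classification, see~\cite[Appendix 1]{Li}.

\begin{theorem}\label{thm:hering}
Let $H\leqs\GL(e,p)$ be transitive on non-zero vectors, and let $n=p^e$.
\begin{enumerate}
\item If $p$ is odd, then either $-1\in H$, or $\SL(d,Q)\trianglelefteq H$ with $Q^d=n$ and $d\geqs3$.
\item If $p=2$, then either $H\leqs\GammaL(1,n)$, or $H$ has a transitive quasisimple normal subgroup $L$ with $H/L$ metacyclic.
Here $L$ is $\SL(d,Q)$ or $\Sp(d,Q)'$ with $Q^d=n$, or $\mathrm G_2(Q)'$ with $Q^6=n$, or $\A_7$ with $n=16$.
\end{enumerate}
\end{theorem}

For $H\leqs\GammaL(1,n)$, part~(i) holds because the index of $H\cap\F_n^\times$ in $\F_n^\times$ divides $e$, and the $2$-part of $p^e-1$ exceeds that of $e$.

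By Zsigmondy's theorem, if $e\geqs3$ and $p^e\ne64$, there is a prime $\ell$ modulo which $p$ has order $e$. Note that $\ell>e$.
We call an element of such an order $\ell$ a \textit{Zsigmondy element}.
In $\GL(e,p)$ such an element is irreducible, so it is a multiplication in a suitable field structure $\F_{p^e}$.
Whenever it acts on a $p$-group of order less than $p^e$, it is trivial on the Frattini quotient and hence on the group.

The next lemma isolates the trivial summand in the decomposition of the exterior square used in~\cite{LZ}.

\begin{lemma}\label{lem:ext}
Let $V=\F_{p^e}$, and let $\xi\in V^\times$ be a Zsigmondy element.
Let $\beta\colon V\times V\to W$ be a non-zero alternating $\F_p$-bilinear map with $\beta(\xi u,\xi v)=\beta(u,v)$.
Then $p^e=q^2$ and $\beta=\kappa\circ B$, where $B$ is a non-zero alternating $\F_q$-bilinear form on $V$ and $\kappa\colon\F_q\to W$ is additive.
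In particular, if the values of $\beta$ span $W$, then $\Gamma(\beta)\cong\TS(q,\ker\kappa)$.
\end{lemma}
\begin{proof}
The element $\xi$ acts semisimply on $\Lambda^2_{\F_p}(V)$, with eigenvalues $\xi^{p^i+p^j}$ for $0\leqs i<j<e$.
Such an eigenvalue is $1$ exactly when $j-i=e/2$.
Hence $e$ is even, and the largest quotient of $\Lambda^2_{\F_p}(V)$ on which $\xi$ acts trivially has order $q=p^{e/2}$.
Since $\xi$ has determinant $\xi^{q+1}=1$ over $\F_q$, the form $B$ is invariant, and identifies this quotient with $\F_q$.
\end{proof}

\subsection{A regular normal subgroup}\label{sec:regular}\

Here and in Sections~\ref{sec:odd} and~\ref{sec:even}, $\Gamma$ is a non-bipartite $(n,r,\mu)$-cover, and $G\leqs\Aut(\Gamma)$ is edge-transitive and affine on the fibres.
Let $K$ be the kernel of $G$ on the fibres, let $V=T/K\cong\Z_p^e$ be the socle of $G/K$, and let $H$ be a vertex stabilizer.
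Thus $n=p^e$.
As $G/K$ is $2$-homogeneous, $V$ is a minimal normal subgroup of it.
As $\Gamma$ is not bipartite, $G$ is vertex-transitive.
If $p=2$, the valency is odd, so $G$ is arc-transitive.
These hypotheses pass to $(\Gamma/M,G/M)$ whenever $M\trianglelefteq G$, $M\leqs K$ and $|M|<r$.

The first lemma uses G.~Higman's method of computing characters on eigenspaces.

\begin{lemma}\label{lem:trace}
Suppose that some $g\in T\setminus K$ maps no vertex to a neighbour.
Then $n=q^2$ with $q=2^k\geqs4$, and $(\theta,\tau)$ is $(q-1,-q-1)$ or $(q+1,-q+1)$.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency operator.
On the space of all functions, $g$ and $gA$ have trace $0$.
On the functions constant on fibres, they have traces $0$ and $n$.
So their traces on $\mathcal E$ are $0$ and $-n$, and the trace of $g$ on the $\theta$-eigenspace is $-n/(\theta-\tau)$.
This is an algebraic integer, so $(\theta-\tau)^2=\delta^2+4(n-1)$ divides $n^2$.
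Hence $\delta\ne0$, and $\theta,\tau$ are integers with $\theta-\tau=p^j$ for some $j\leqs e$.

Now $\theta(p^j-\theta)=n-1$ gives $\theta^2\equiv1\pmod{p^j}$.
We have $\theta\ne1$ since $\tau\ne1-n$, and $\theta\ne p^j-1$ since $\tau=-1$ would give $r\mu=0$.
Therefore $p=2$, $j\geqs3$ and $\theta=2^{j-1}\pm1$. Take $q=2^{j-1}$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $K$ has a complement in $T$ that is normal in $G$.
Then $n=q^2$ with $q=2^k\geqs4$, and $(r,\delta)$ is $(q,-2)$ or $(q+2,2)$.
Moreover, no orbit of the complement contains an edge, and $H$ is transitive on the other $r-1$ vertices of its fibre.
\end{lemma}
\begin{proof}
The complement has $r$ orbits, each meeting every fibre once, and $G$ permutes them.
None contains an edge, since $\Gamma$ is connected and edge-transitive.
So Lemma~\ref{lem:trace} applies, and $G$ is arc-transitive.
Hence a vertex has the same number $a$ of neighbours in every orbit where it has any, and $a\geqs(n-1)/(r-1)>1$.

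The quotient matrix is $aA'$, where $A'$ is the adjacency matrix of a connected regular graph on the $r$ orbits.
The non-principal eigenvalues of $A'$ are algebraic integers in $\{\theta/a,\tau/a\}$.
As $\theta$ and $\tau$ are coprime, only one of these occurs, and the graph is complete.
Thus $\tau=-a=-(n-1)/(r-1)$ and $\theta=r-1$.
Also $H$ is transitive on the other $r-1$ orbits, since each contains a neighbour of the vertex fixed by $H$.
\end{proof}

\begin{lemma}\label{lem:regular}
Either $|K|=r$, or $\Gamma$ is one of the graphs in Example~$\ref{ex:16}$.
\end{lemma}
\begin{proof}
Suppose that $|K|<r$, and write $G/K=V{:}G_0$.
By Lemma~\ref{lem:split} for $\Gamma/K$, we have $n=q^2$ with $q=2^k\geqs4$, and the transitive linear group $G_0$ is $2$-transitive on a fibre $\Omega$ of size $q$ or $q+2$.
A metacyclic $2$-transitive group has prime degree.
So $G_0$ has a subgroup $L$ as in Theorem~\ref{thm:hering}\,(ii), and $L/\bfZ(L)$ is the socle of the group induced on $\Omega$.

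By the list of $2$-transitive groups~\cite[Table 7.4]{Cam}, the even degrees available are $6$ for $\A_5$, $6$ and $10$ for $\A_6$, and $8$ for $\SL(4,2)$, all with $q=4$; $28$ for $\SL(2,8)$ and $\mathrm G_2(2)'$, with $q=8$; and $q(q\pm1)/2$ for $\Sp(2k,2)$, with $q\geqs8$.
Hence $q=4$, $|\Omega|=6$, $\delta=2$, and $L$ is $\A_5$ or $\A_6$.

Now $r\mu=12$.
If $K\ne1$, then $r=12$ and $\mu=1$, so the $15$ neighbours of a vertex form a disjoint union of $4$-cliques, which is absurd.
Thus $K=1$, and the vertex set is $V\times\Omega$.
The edges join $(u,\omega)$ to $(u+v,\pi_v\omega)$, where $\pi_v$ is a fixed-point-free involution centralized by $L_v$.
If $L=\A_6$, the transitivity of $H$ on $V\setminus\{0\}$ forces the action on $\Omega$ to be that of Example~\ref{ex:16}.
So $\Gamma\cong\Delta(L)$.
\end{proof}

From now on we assume that $|K|=r$.
Then $T$ is regular, $G=T{:}H$, and $H$ acts faithfully and irreducibly on $V$.
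We identify $\Gamma$ with the Cayley graph $\mathrm{Cay}(T,S)$, in which $g\sim sg$ for $s\in S$.
The set $S=S^{-1}$ is $H$-invariant, and consists of one element $s_v$ from each coset $v\in V\setminus\{0\}$.
Put $s_0=1$, and define $c(u,v)\in K$ by
\[s_us_v=s_{u+v}\,c(u,v).\]
We record two observations.
\begin{enumerate}
\item[(a)] If $K\leqs\bfZ(T)$ and $c$ is alternating and biadditive, then $s_ua\mapsto(u,a^{-1})$ is an isomorphism from $\Gamma$ to $\Gamma(c)$. The values of $c$ generate $K$, as $\Gamma$ is connected.
\item[(b)] If $T$ is abelian, then Lemma~\ref{lem:trace} applies, with any $g\in T\setminus(K\cup S)$.
\end{enumerate}

\begin{lemma}\label{lem:top}
Every chief factor of $G$ of the form $K/M$ is a $p$-group, and is central in $T/M$.
\end{lemma}
\begin{proof}
We may assume that $M=1$. The second assertion follows from the first, so suppose that $K$ is not a $p$-group.

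If $C_T(K)\not\leqs K$, then $T=KC_T(K)$.
So $K$ has a complement in $T$ normal in $G$, namely $C_T(K)$ if $K$ is non-abelian, and the Sylow $p$-subgroup of $T$ otherwise.
By Lemma~\ref{lem:split}, $p=2$, $|K|$ is even, and $H$ is transitive on $K\setminus\{1\}$.
Then $K$ is a $2$-group, a contradiction.

Hence $V$ embeds in $\Out(K)$.
If $K$ is abelian, it is a faithful completely reducible module for the abelian group $V$.
So $V$ has a regular orbit on $K$, contrary to $r<n$.
Otherwise $K=R^a$ with $R$ non-abelian simple.
Abelian permutation groups of degree $a$ have order at most $2^a$, and $2|\Out(R)|<|R|$ by the classification of finite simple groups.
Thus $n\leqs(2|\Out(R)|)^a<r$, again a contradiction.
\end{proof}

\section{Bent functions with transitive linear groups}\label{sec:bent}

In this section we prove Theorem~\ref{thm:bent}, and use its notation.
The \textit{degree} of a map between $\F_2$-spaces is the largest degree of its coordinates as Boolean polynomials.
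For the map $y\mapsto\sum_{\alpha=0}^{q-1}a_\alpha y^\alpha$ of $\F_q$, it is the largest binary weight $\wt(\alpha)$ with $a_\alpha\ne0$.
The following lemma is a variant of the divisibility argument behind Rothaus's bound on the degree of a bent function, see~\cite{Ca}.

\begin{lemma}\label{lem:degree}
If a map $g$ from $V$ to an $\F_2$-space has degree at most $d$, where $d\geqs1$, then the map $y\mapsto\sum_{f(v)=y}g(v)$ on $K$ has degree at most $d-1$.
\end{lemma}
\begin{proof}
We may assume that $d\leqs k$ and, by linearity, that $g$ is the indicator of an affine subspace $X$ of codimension $d$.
A function on $K$ has degree at most $d-1$ if it sums to zero on every affine subspace $Y$ of dimension $d$.
Now
\[|X\cap f^{-1}(Y)|=2^{-k}\sum_{\chi,b}\pm\widehat f(\chi,b),\]
where $b$ runs over the $2^d$ functionals constant on $X$, and $\chi$ over the $2^{k-d}$ functionals constant on $Y$.
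The terms with $\chi=0$ contribute $2^k$, and each $\chi\ne0$ contributes a sum of $2^d$ signs.
So the number is even.
\end{proof}

Write $N(v)=v^{q+1}$, and let $\Theta=N^{-1}(1)$.
The index of $H\cap V^\times$ in $V^\times$ is odd, and divides $2k$ by transitivity, so it divides $k$.
Set
\[\Theta_0=H\cap\Theta,\quad m=|\Theta:\Theta_0|,\qquad C=H\cap\F_q^\times,\quad m'=|\F_q^\times:C|.\]
Then $m\mid\gcd(k,q+1)$ and $m'\mid k$.

Since $\sum_\chi\widehat f(\chi,0)=q|f^{-1}(0)|=q$, we have $\widehat f(\chi,0)=-q$ for every $\chi\ne0$.
By Fourier inversion, $O_y=f^{-1}(y)$ has $q+1$ elements for every $y\ne0$.
So $H$ is transitive on $K\setminus\{0\}$, and $H_y$ is transitive on $O_y$.
Put $Z_y=N(O_y)$.
An element $v\mapsto av^\sigma$ of $H$ acts on norms by $z\mapsto N(a)z^\sigma$.
Hence $t=|Z_y|$ does not depend on $y\neq 0$, and each element of $Z_y$ has $(q+1)/t$ preimages in $O_y$, an odd number.
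For $j\geqs1$ define $P_j(0)=0$ and
\[P_j(y)=\sum_{v\in O_y}N(v)^j=\sum_{z\in Z_y}z^j\qquad(y\neq0).\]
As $N^j$ is a product of $\wt(j)$ quadratic maps, Lemma~\ref{lem:degree} gives
\begin{equation}\label{eq:deg}
\deg P_j\leqs2\wt(j)-1.
\end{equation}

\begin{lemma}\label{lem:t}
The number $t$ divides $m$. If $t=1$, then the conclusion of Theorem~$\ref{thm:bent}$ holds.
\end{lemma}
\begin{proof}
As $\Theta_0\trianglelefteq H$, its orbits on $K\setminus\{0\}$ have a common length, which divides both $q-1$ and $q+1$.
So $\Theta_0$ is trivial on $K$, and each $O_y$ is a union of cosets of $\Theta_0$.
Thus $|\Theta_0|$ divides $(q+1)/t$, that is, $t\mid m$.
If $t=1$, then $P_1\circ f=N$.
So $P_1$ is a bijection, and it is additive by~\eqref{eq:deg}.
\end{proof}

This proves Theorem~\ref{thm:bent} when $\gcd(k,q+1)=1$.
In the rest of the section $k$ is sufficiently large, and all implied constants are absolute.
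Put $D=\lfloor\log_2k\rfloor+2$, so that $2t$ and $m'$ are less than $2^D$.

The kernel of $C$ on $K$ is semiregular on $O_y$, and so is trivial.
Also $|C|=(q-1)/m'$ is divisible by a prime modulo which $2$ has order $k$.
Hence $C$ is irreducible on $K$, and we may identify $K$ with $\F_q$ so that $C$ acts by multiplications.
There is then an integer $s$, coprime to $|C|$ and determined modulo $|C|$, such that $Z_{cy}=c^sZ_y$ for $c\in C$.
By~\eqref{eq:deg}, each monomial $y^\alpha$ occurring in $P_j$ satisfies
\begin{equation}\label{eq:mono}
\alpha\equiv js\pmod{(q-1)/m'},\qquad \wt(\alpha)\leqs2\wt(j)-1.
\end{equation}

Let $Z=Z_1$ and $p_j=P_j(1)$. We have three facts about these.
\begin{enumerate}
\item[(Z1)] If $\gamma\in\overline{\F}_2$ and $\gamma Z=Z$, then $\gamma=1$.
\item[(Z2)] No $t$ consecutive terms of the sequence $(p_j)$ all vanish.
\item[(Z3)] Two $t$-subsets of $\overline{\F}_2^{\times}$ with equal $j$-th power sums for $1\leqs j\leqs2t$ are equal.
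\end{enumerate}
In (Z1), the order of $\gamma$ divides both $t$ and $q-1$.
The other two follow from the Vandermonde determinant, applied in (Z3) to the symmetric difference.

The \textit{word} of a residue $a$ modulo $q-1$ is the cyclic string of $k$ binary digits of its representative in $[0,q-2]$. Doubling $a$ rotates the word.
Let $\|a\|$ be the number of ones in it, and let $\nu(a)$ be the least number of terms $\pm2^i$ with sum congruent to $a$.
Then $\nu$ is subadditive and submultiplicative, and the following hold.
\begin{enumerate}
\item[(W1)] The word of $a$ has at most $\nu(a)$ runs of ones.
\item[(W2)] If $a\not\equiv0$ is a multiple of $(q-1)/m'$, then $\nu(a)\geqs k/(2D)$.
\end{enumerate}
Indeed, adding $\pm2^i$ increases the number of runs of ones by at most one.
In (W2), every rotation of $a$ is at distance at least $(q-1)/m'$ from both $0$ and $q-1$, so every run of zeros or ones is shorter than $D$.

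\begin{lemma}\label{lem:sparse}
We may choose $s$ so that $1\leqs\|s\|=O(D^4)$ and $Z_y=y^sZ$ for all $y\ne0$. Then, for all $j\geqs1$,
\begin{equation}\label{eq:key}
p_j\ne0\quad\Longrightarrow\quad\|js\|<2\wt(j).
\end{equation}
\end{lemma}
\begin{proof}
The set $\mathcal J=\{j:1\leqs j\leqs2t,\ p_j\ne0\}$ is non-empty by (Z2), and its least element is odd since $p_{2j}=p_j^2$.
Let $\gamma$ be a root of unity of order $\gcd\mathcal J$.
Then $\gamma Z=Z$ by (Z3), so $\gcd\mathcal J=1$ by (Z1).

Choose elements $j_1,j_2,\dots$ of $\mathcal J$, each lowering the greatest common divisor of its predecessors.
This gives a relation $\sum c_ij_i=1$ with at most $D$ terms.
Reducing $c_i$ modulo $j_1$ for $i\geqs2$, we may assume that $|c_i|\leqs2tD$ for all $i$.
Let $y^{\alpha_i}$ occur in $P_{j_i}$.
By~\eqref{eq:mono} we may replace $s$ by $\sum c_i\alpha_i$, and then $\nu(s)=O(D^3)$.

Let $j\leqs2t$, and let $y^\alpha$ occur in $P_j$.
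Then $\nu(\alpha-js)=O(D^4)$, so $\alpha\equiv js\pmod{q-1}$ by~\eqref{eq:mono} and (W2).
Hence $P_j(y)=p_jy^{js}$ for $y\neq0$ and $j\leqs2t$, and (Z3) gives $Z_y=y^sZ$.
Consequently the same formula for $P_j$ holds for every $j$, and~\eqref{eq:key} follows from~\eqref{eq:deg}.

Suppose that the word of $s$ has a run of $l>D$ ones.
Then a rotation of $s$ is congruent to $-b$ with $0<b<2^{k-l}$.
As $0<j_1b<2^{k-l+D}$, we get $l-D\leqs\|j_1s\|<2D$.
So all runs of ones are shorter than $3D$, and $\|s\|\leqs3D\nu(s)=O(D^4)$ by (W1).
Finally $\|s\|\ne0$, as $s$ is coprime to $|C|>1$.
\end{proof}

We need the linear analogue of Kneser's theorem due to Hou, Leung and Xiang~\cite{HLX}.
Let $E_1/E$ be an extension of finite fields, let $X,Y$ be non-zero $E$-subspaces of $E_1$, and let $XY$ be the span of their products.
If $\{a\in E_1:aXY\subseteq XY\}=E$, then
\begin{equation}\label{eq:kneser}
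\dim_E XY\geqs\dim_E X+\dim_E Y-1.
\end{equation}

\begin{lemma}\label{lem:weight}
We have $\|s\|=1$.
\end{lemma}
\begin{proof}
Let $w=\|s\|$.

\textbf{Case 1}: $w\geqs3$.
Let $I\subseteq\Z/k\Z$ be the support of the word of $s$.
For $0\leqs i<t$, the residue $is$ is a sum of at most $wD$ powers $2^g$ with $g\in I+[0,D]$.
Each carry lowers the number of terms, so the word of $is$ is supported on $I^*=I+[0,D+wD]$.
Both $w$ and $|I^*|$ are bounded by a fixed power of $D$.
So we can choose $g_1,\dots,g_{2D}\in[0,k)$ successively, such that the sets $I+g_l$ are disjoint from each other and from $I^*$.
By (Z2) there is $0\leqs i<t$ such that $j=i+\sum_l2^{g_l}$ has $p_j\ne0$.
But $\|js\|\geqs2Dw\geqs6D\geqs2\wt(j)$, contrary to~\eqref{eq:key}.

\textbf{Case 2}: $w=2$.
Then $s$ is a rotation of $1+2^h$ with $1\leqs h\leqs k/2$.
Call $I\subseteq\Z/k\Z$ \textit{free} if $I\cap(I+h)=\emptyset$, and put $j_I=\sum_{i\in I}2^i$, using representatives in $[0,k)$.
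If $I$ is free and $0<|I|<k/2$, then $\|j_Is\|=2|I|$, so $p_{j_I}=0$ by~\eqref{eq:key}.

The stabilizer $H_1$ induces a subgroup of $\GammaL(1,q)$ that is transitive on $Z$.
By (Z1) this subgroup contains no non-trivial scalar.
So it is cyclic and, by Hilbert's Theorem 90, conjugate under a scalar to a group of field automorphisms.
Thus, for some $a\in\F_q^\times$, the set $a^{-1}Z$ consists of the conjugates of an element $\zeta$ over a subfield $E_0$.
Putting $E_1=E_0(\zeta)$, we have $[E_1:E_0]=t$ and
\[p_j=a^j\,\Tr_{E_1/E_0}(\zeta^j).\]

Choose $b\in\{1,2,3\}$ such that $R=\{0,b,\dots,5b\}$ does not contain $h$. Then $R$ is free.
Translates $R+g$ and $R+g'$ are disjoint with free union unless $g-g'\in(R-R)+\{0,\pm h\}$, a set of at most $33$ residues.
Hence, with $u=\lfloor k/33\rfloor-1$, there are disjoint translates $R+g_0,\dots,R+g_u$ whose union is free. This union has fewer than $k/2$ elements.

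For $1\leqs i\leqs u$, let $X_i$ be the $E_0$-span of the elements $\zeta^{j_I}$ with $I\subseteq R+g_i$, and let $X=X_1\cdots X_u$.
The trace vanishes on $\zeta^{2^{g_0}}X$, so $X\ne E_1$.
Thus $E=\{z\in E_1:zX\subseteq X\}$ is a proper subfield of $E_1$ containing $E_0$.
Each partial product $EX_1\cdots X_i$ has the same stabilizer $E$, so~\eqref{eq:kneser} gives
\begin{equation}\label{eq:growth}
k\geqs[E_1:E]>\dim_EX\geqs1+\sum_{i=1}^u(\dim_EEX_i-1).
\end{equation}
The element $\zeta^{2^{g_i}}$ generates $E_1$ over $E$, and $X_i$ is spanned by $64$ of its powers, whose exponents are distinct, less than $2^{16}$, and include $0$ and $1$.
So $\dim_EEX_i\geqs2$, and~\eqref{eq:growth} gives $[E_1:E]>u\geqs2^{16}$.
It follows that $\dim_EEX_i=64$ for each $i$.
Now~\eqref{eq:growth} gives $k>63u$, which is false for large $k$.
\end{proof}

Composing the identification $K=\F_q$ with a field automorphism, we may now assume that $Z_y=y^2Z$.

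\begin{lemma}\label{lem:homog}
We have $f(cv)=cf(v)$ for all $c\in\F_q$ and $v\in V$.
\end{lemma}
\begin{proof}
If $c\in C$ acts on $K$ as multiplication by $c'$, then $c^2Z=Z_{c'}=c'^2Z$, so $c'=c$ by (Z1).
Since $C$ spans $\F_q$, an element $h\colon v\mapsto av^\sigma$ of $H$ therefore acts on $K$ as $y\mapsto by^\sigma$ for some $b$.
The map $\varphi(v)=N(v)/f(v)^2$ takes $V^\times$ onto $Z$, and $\varphi(hv)=N(a)b^{-2}\varphi(v)^\sigma$.
So $H$ acts transitively on $Z$ through a subgroup of $\GammaL(1,q)$, which is cyclic by (Z1).
In particular, the orbits on $Z$ of any subgroup of $H$ have length dividing $t$.

The stabilizer in $H$ of a line $\F_qv$ is transitive on $\F_q^\times v$.
Hence $|\varphi(\F_q^\times v)|$ divides both $t$ and $q-1$.
Thus $\varphi$ is constant on $\F_q^\times v$, as required.
\end{proof}

The last step uses the known connection between such bent functions and ovals, see~\cite{CM}.

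\begin{proof}[Proof of Theorem~\ref{thm:bent}]
By Lemma~\ref{lem:t}, it remains to exclude $t>1$ for large $k$.

For $w\ne0$, the equation $f(v)+f(v+w)=f(w)$ has exactly $q$ solutions, and by Lemma~\ref{lem:homog} they are the elements of $\F_qw$.
It follows that no three points of $O_1$ are collinear in the affine plane $V$ over $\F_q$.
Indeed, if $u,u',w\in O_1$ were distinct with $w=cu+(1+c)u'$, then $v=cu$ would be a solution outside $\F_qw$.

Suppose that $t>1$.
Dividing $O_1$ by one of its elements, we obtain a set with no three points collinear, which contains $\Theta_0$ and a point $w$ with $N(w)\ne0,1$.
The line through distinct $u,u'\in\Theta$ has equation $v+uu'v^q=u+u'$.
It contains $w$ exactly when
\[u'=\iota(u):=\frac{u+w}{1+w^qu}.\]
Give the projective line the $\F_q$-structure with Frobenius map $u\mapsto u^{-q}$.
Its rational points are the elements of $\Theta$, and the maps $\iota$ and $u\mapsto u^m$ are defined over $\F_q$.
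Hence so is the curve $b^m=\iota(a^m)$, of bidegree $(m,m)$.
This curve is smooth, because $m$ is odd and $\iota(\{0,\infty\})$ is disjoint from $\{0,\infty\}$.
It is therefore absolutely irreducible of genus $(m-1)^2$.
By the Hasse--Weil bound and $m\leqs k$, it has at least $q+1-2(m-1)^2\sqrt q>m^2$ rational points.

Since $\iota$ has only one fixed point, at most $m^2$ of these points have $a^m=b^m$.
Any other gives distinct elements $a^m,b^m$ of $\Theta_0$ collinear with $w$, a contradiction.
\end{proof}

\section{Covers for odd prime $p$}\label{sec:odd}

We return to the notation of Section~\ref{sec:regular}, with $|K|=r$, and assume that $p$ is odd.
As $G/K$ is $2$-homogeneous, $(n-1)/2$ divides $|H|$.
So $H$ contains a Zsigmondy element $x$ whenever $e\geqs3$.

\begin{lemma}\label{lem:special}
If $K=T'\leqs\bfZ(T)$, then $\Gamma\cong\TS(q,U)$ for some $q$ and $U$.
\end{lemma}
\begin{proof}
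Commutation makes $K$ a non-trivial quotient of $\Lambda^2_{\F_p}(V)$, so $e\geqs2$.
If $e\geqs3$, then $x$ centralizes $K$, and $e$ is even by Lemma~\ref{lem:ext}.
Thus $n\equiv1\pmod4$ in all cases.
So the $2$-homogeneous group $G/K$ has even order, and is $2$-transitive.

Suppose that $\SL(d,Q)\trianglelefteq H$ with $Q^d=n$ and $d\geqs3$.
This subgroup is generated by Zsigmondy elements, so it centralizes $K$.
It can interchange any two $\F_Q$-independent vectors, so the commutator map vanishes on such pairs, and by additivity on all pairs.
This is impossible.
By Theorem~\ref{thm:hering}\,(i), some $z\in H$ acts as $-1$ on $V$.

Now $z$ centralizes $K=T'$, and $s_v^z=s_{-v}=s_v^{-1}$.
Applying $z$ to $s_us_v=s_{u+v}c(u,v)$ and inverting, we get $s_vs_u=s_{u+v}c(u,v)^{-1}$.
Hence $c(u,v)^2=[s_u,s_v]$, so $c$ is alternating and biadditive.
By observation~(a), $\Gamma\cong\Gamma(c)$.
The result follows from Lemma~\ref{lem:ext} if $e\geqs3$, and from $\dim\Lambda^2_{\F_p}(V)=1$ if $e=2$.
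\end{proof}

\begin{proposition}\label{prop:odd}
If $p$ is odd, then $\Gamma\cong\TS(q,U)$ for some $q$ and $U$.
\end{proposition}
\begin{proof}
If $T'<K$, then observation~(b) for $\Gamma/T'$ gives $p=2$. So $K=T'$.
Let $K/M$ be a chief factor of $G$.
By Lemmas~\ref{lem:top} and~\ref{lem:special}, $\Gamma/M$ is some $\TS(q,U)$, so $\delta=-2$.
Thus $r\mu=n$, and $K$ is a $p$-group of order less than $n$.
If $e=2$, then $M=1$ and we are done.

Let $e\geqs3$.
The normal subgroup $C_G(K)$ contains $x$, and hence $[T,x]$. So $T=KC_T(K)$.
If $K$ were non-abelian, Lemma~\ref{lem:split} would apply to $\Gamma/\bfZ(K)$ with the complement $C_T(K)/\bfZ(K)$, and give $p=2$.
Hence $K\leqs\bfZ(T)$, and Lemma~\ref{lem:special} applies.
\end{proof}

\section{Covers for $p=2$}\label{sec:even}

Now let $p=2$, still with $|K|=r$, and assume that $n\ne64$.
The elements of $S$ are involutions, since $s_v^{-1}=s_{-v}=s_v$.
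So $T/M$ is elementary abelian for every chief factor $K/M$, by Lemma~\ref{lem:top}.
Observation~(b) gives
\[n=q^2,\qquad q=2^k\geqs4,\qquad\delta=\pm2.\]
The group $H$ is transitive on $V\setminus\{0\}$, and contains a Zsigmondy element $x$.

\begin{lemma}\label{lem:central}
Suppose that $K$ is a $2$-group, and let $T_1=[T,x]$.
Then $T=T_1K$, $[T_1,K]=1$ and $T_1\cap K=T_1'\leqs K'$.
\end{lemma}
\begin{proof}
Since $x$ centralizes $K$, so does $T_1$. Since $[V,x]=V$, we have $T=T_1K$.
By coprime action, $x$ has no non-trivial fixed points on $T_1/T_1'$, so $T_1\cap K=T_1'$.

Suppose that a linear character $\psi$ of $K$ is non-trivial on $T_1'$.
The form on $V$ induced by $\psi([\cdot,\cdot])$ is non-zero and $x$-invariant, and so is non-degenerate.
Hence $T$ has an irreducible representation $\rho$ of degree $q$ lying over $\psi$, whose character vanishes outside $K$.
It occurs in $\mathcal E$, so the matrix $\sum_{s\in S}\rho(s)$ has eigenvalues in $\{\theta,\tau\}$.
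Its trace is zero, so $a\theta+(q-a)\tau=0$ for an integer $a$.
As $\theta-\tau=2q$, this says that $\tau=-2a$, whereas $\tau$ is odd.
Therefore $T_1'\leqs K'$.
\end{proof}

\subsection{$H\leqs\GammaL(1,q^2)$}\

\begin{proposition}\label{prop:onedim}
Suppose that $H\leqs\GammaL(1,q^2)$, and that $\gcd(k,q+1)=1$ or $k>k_0$. Then $\Gamma\cong\TS(q,0)$.
\end{proposition}
\begin{proof}
The order of $x$ exceeds $2k$, so $x\in\F_{q^2}^\times$ and $\langle x\rangle\trianglelefteq H$.
For a chief factor $K/M$, the subgroup $[T/M,x]$ is thus a complement to $K/M$ that is normal in $G/M$.
As $q+2$ is not a power of $2$, Lemma~\ref{lem:split} gives $\delta=-2$.
So $r\mu=n$, and $K$ is a $2$-group.

Now $T_1\trianglelefteq G$, and Lemma~\ref{lem:central} gives $T/T_1'=V\times K_0$ with $K_0=K/T_1'\ne1$.
By Lemma~\ref{lem:split}, $K_0$ is elementary abelian of order $q$.
The image of $s_v$ is $(v,f(v))$, where $f\colon V\to K_0$ is $H$-equivariant and $f^{-1}(0)=\{0\}$.
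For $\chi\ne0$ we have $\widehat f(\chi,b)\in\{1+\theta,1+\tau\}=\{\pm q\}$, so $f$ is bent.
By Theorem~\ref{thm:bent}, $f=\pi\circ N$ with $\pi$ an additive bijection.

The group $T_1'$ is central in $T$ and elementary abelian.
So squaring in $T_1$ and in $K$ induces quadratic maps $Q_1\colon V\to T_1'$ and $Q_2\colon K_0\to T_1'$.
Since $s_v^2=1$, we have $Q_1=Q_2\circ f$.
The polarization of $N$ is the form $B(u,v)=uv^q+u^qv$.
By Lemma~\ref{lem:ext}, that of $Q_1$ is $\kappa\circ B$ for some additive $\kappa$, possibly zero.
Then $Q_1-\kappa\circ N$ is additive and $x$-invariant, and so vanishes.
Hence $Q_2=\kappa\circ\pi^{-1}$ is additive, which means that $K$ is abelian.
By Lemma~\ref{lem:central}, $T_1'=1$.

Thus $\Gamma$ is the Cayley graph of $V\times\F_q$ with connection set $\{(v,N(v)):v\ne0\}$.
The map $(u,a)\mapsto(u,a+N(u))$ takes it to $\Gamma(B)\cong\TS(q,0)$.
\end{proof}

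\subsection{$H\not\leqs\GammaL(1,q^2)$}\label{sec:nonsolv}\

We use the following part of Taylor's classification of $2$-transitive two-graphs~\cite{Ta}.

\begin{theorem}[Taylor]\label{thm:taylor}
Let $\Gamma_0$ be a non-bipartite $(4^k,2,\mu)$-cover whose automorphism group is $2$-transitive on the fibres.
Then $\Gamma_0$ is $\Gamma(\beta)$ or its distance-two graph, for a non-degenerate alternating form $\beta$ on $V_0=\F_2^{2k}$, and $\Aut(\Gamma_0)$ induces $V_0{:}\Sp(2k,2)$ on the fibres.
\end{theorem}

\begin{proposition}\label{prop:nonsolv}
If $H\not\leqs\GammaL(1,q^2)$, then $\Gamma$ is in row $2$ or row $3$ of Table~$\ref{tab}$.
\end{proposition}
\begin{proof}
Let $L\trianglelefteq H$ be as in Theorem~\ref{thm:hering}\,(ii), and choose $x\in L$.

\textbf{Step 1}: we prove the result when $K$ is a $2$-group.
The conjugates of $x$ generate $L$, so $L$ and $[T,L]$ centralize $K$.
As $L$ is transitive on $S$, all elements of $S$ have the same image in $T/[T,L]$.
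This image is trivial because $\Gamma$ is not bipartite.
So $T=[T,L]$ and $K\leqs\bfZ(T)$.
By Lemma~\ref{lem:central}, $T$ is abelian, and hence elementary abelian.

For a functional $\chi\neq0$ on $K$, apply Theorem~\ref{thm:taylor} to $\Gamma/\ker\chi$, which admits $TL$.
We claim that $V=V_0$ as groups acting on the fibres.
Otherwise $V\cap V_0=1$, since $x$ is irreducible on $V$, and $V\langle x\rangle$ embeds in $\Sp(2k,2)$.
But an irreducible element of $\Sp(2k,2)$ normalizes no non-trivial $2$-subgroup, which proves the claim.

For distinct non-zero $u,v\in V$, the fibres $0,u,v$ of $\Gamma/\ker\chi$ carry a triangle exactly when $\chi(c(u,v))=0$.
Hence, on such pairs,
\[\chi(c(u,v))=\beta_\chi(u,v)+\eta,\]
where $\beta_\chi$ is a non-degenerate $x$-invariant alternating form, and $\eta$ is $0$ or $1$ according as $\delta$ is $-2$ or $2$.
If $\delta=-2$, then $c$ is alternating and biadditive, and $\Gamma$ is in row~2 by observation~(a) and Lemma~\ref{lem:ext}.
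If $\delta=2$ and $|K|>2$, then adding the identities for $\chi$, $\chi'$ and $\chi+\chi'$ gives an alternating form that equals $1$ on all pairs of distinct non-zero vectors.
This is impossible as $n>4$.
So $|K|=2$, and $\Gamma$ is in row~3 by Lemma~\ref{lem:ext}.

\textbf{Step 2}: we show that $K$ is a $2$-group.
This is clear if $\delta=-2$, so let $\delta=2$.
Then $|K|$ divides $n-4$, and is not divisible by $8$.
Let $K/M$ be a chief factor. By Lemma~\ref{lem:top} and Step~1, $|K/M|=2$.

Suppose that $M\ne1$. Passing to a quotient, we may assume that $M$ is minimal normal in $G$.
As $4\nmid|M|$, the group $M$ is abelian, and by Step~1 it has odd order.
The abelian $2$-group $T/C_T(M)$ has a regular orbit on $M$, so its order is less than $n$.
Since $|T/M|=2n$, we get $C_T(M)\not\leqs K$, and so $T=KC_T(M)$.
By Lemma~\ref{lem:split}, $C_T(M)/M$ is not a complement to $K/M$.
Therefore $M\leqs\bfZ(T)$ and $K\cong M\times\Z_2$, contrary to Lemma~\ref{lem:top}.
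\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse was established in Section~\ref{sec:exam}.
A bipartite cover is in row~1, so let $\Gamma$ be non-bipartite.
By Lemma~\ref{lem:regular}, either $\Gamma$ is in row~4 or $|K|=r$.
In the latter case, Proposition~\ref{prop:odd} applies if $p$ is odd.
If $p=2$, then $n=64$ is among the excluded values, and otherwise $n=4^k$ and Propositions~\ref{prop:onedim} and~\ref{prop:nonsolv} complete the proof.
\end{proof}

We finish by showing that $k=3$ is a true exception in both theorems.
The function below is the squaring map of Dornhoff's group $P(\epsilon)$, see~\cite{Do,LZ}.

\begin{example}\label{ex:64}
Let $\epsilon$ generate $\F_{64}^\times$, let $\Tr$ be the trace from $\F_{64}$ to $\F_8$, and put $f(v)=\Tr(\epsilon v^3)$.
The kernel of $\Tr$ is $\F_8$, which consists of cubes, so $f(v)\ne0$ for $v\ne0$.
We have
\[f(\epsilon^3v)=\epsilon^9f(v),\qquad f(\epsilon v^4)=f(v)^4.\]
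The maps $v\mapsto\epsilon^3v$ and $v\mapsto\epsilon v^4$ generate a group that is transitive on $\F_{64}^\times$, and the induced group is transitive on $\F_8^\times$.
Hence $f$ takes each non-zero value nine times, and $\widehat f(\chi,0)=-8$ for $\chi\ne0$.
So each quadratic form $\chi\circ f$ is non-degenerate, and $f$ is bent.

Let $\beta$ be the polarization of $f$.
Then $\Gamma(\beta)$ is a $(64,8,8)$-cover, isomorphic to the Cayley graph with connection set $\{(v,f(v)):v\ne0\}$.
It is therefore arc-transitive of affine type.

The only graph in Table~\ref{tab} with these parameters is $\TS(8,0)$, in which each neighbourhood is a disjoint union of cliques.
In $\Gamma(\beta)$, the neighbours $(u,0)$ and $(v,0)$ of $(0,0)$ are adjacent when $u\neq v$ and $\beta(u,v)=0$.
The equation $\beta(1,v)=0$ has eight solutions.
So there are solutions $v,v'$ with $v+v^2=a/\epsilon$ and $v'+v'^2=a'/\epsilon$, where $a,a'\in\F_8^\times$ are distinct.
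Then $\beta(v,v')=a\Tr(v')+a'\Tr(v)$.
If this vanished, $\gamma=\Tr(v)/a=\Tr(v')/a'$ would satisfy
\[\gamma+\gamma^2a=\Tr(1/\epsilon)=\gamma+\gamma^2a'.\]
This is impossible, since $\Tr(1/\epsilon)\ne0$ and $a\neq a'$.
Thus $\Gamma(\beta)$ is not in Table~\ref{tab}.
\end{example}

\end{document}
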